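# Sharp forms of the principle of linearized orbital instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyries, Rademacher and Siero proved that unstable spectrum implies orbital instability of a $C^2$ manifold of equilibria, provided the nonlinear remainder is $O(\|x\|^{1+p})$. We obtain instability relative to the set of all equilibria, under sharp hypotheses. In every Banach space, we characterize the linear parts for which Fréchet differentiability alone suffices. For normal linear parts, the sharp condition on the remainder is a square-Dini condition, which disproves a conjecture of Gallay, Texier and Zumbrun. For arbitrary linear parts, no modulus weaker than Hölder suffices. Finally, we prove orbital instability under localized perturbations for every spectrally unstable bounded travelling wave of a quasilinear parabolic system with $C^1$ nonlinearities.

## 1. Introduction

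Let $X$ be a real Banach space, let $M\in\mathcal L(X)$ have spectral radius $r>1$, and put $K=\|M\|+1$. Spectra refer to the complexification $X_{\mathbb C}$. We write $\sigma_{ap}$ for the approximate point spectrum, and $|\Sigma|=\{|\lambda|:\lambda\in\Sigma\}$.

A *modulus* is a continuous nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$. It is *Hölder* if $\omega(s)=O(s^p)$ as $s\to0$ for some $p>0$. We consider maps $T$, defined near $0$, with $T(0)=0$ and
$$\|T(x)-Mx\|\le\omega(\|x\|)\,\|x\|\quad\text{for small }x.\tag{1}$$
Such a modulus exists exactly when $T$ has Fréchet derivative $M$ at $0$.

The origin is *orbitally unstable with respect to* a set $E\ni0$ if, for some $\varepsilon_0>0$, orbits starting arbitrarily near $0$ reach distance at least $\varepsilon_0$ from $E$. For $E=\{0\}$ this is Lyapunov instability.

### Known results

* Lyapunov instability holds if $\omega$ is Hölder (Rutman–Daleckii [DK]; Henry [He, Theorem 5.1.5]). It holds for every $\omega$ if $\sigma(M)$ misses a circle $|z|=\rho$ with $1\le\rho<r$; see [DK] and [GTZ, §1.2].
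* Meyries, Rademacher and Siero [MRS, Lemma 5.4] proved orbital instability when $\omega$ is Hölder and $E$ is a finite-dimensional $C^2$ manifold with tangent space at $0$ in $\ker(M-I)$. They applied this to quasilinear equations with $C^2$ nonlinearities (Theorem 5.5), and to travelling waves converging exponentially to constant or periodic states (Theorem 5.3).
* For normal $M$ on a Hilbert space, Gallay, Texier and Zumbrun [GTZ] proved instability under the Dini condition $\int_0^1\omega(s)\,ds/s<\infty$. Their Problem 1.4 asks for sharp conditions on the remainder for (a) instability, (b) exponential instability, and (c) exponential instability at rate $r$. In the normal case they settled (c) and conjectured that the Dini condition is also sharp for (b).
* Differentiability alone does not suffice. Stabilization of particular operators goes back to Slyusarchuk; see [Sl] and the account in [MST, §3.1]. Rodrigues and Solà-Morales [RS1] constructed stable $C^1$ maps with $M$ a weighted shift and $\omega(s)=O(|\log s|^{-\gamma})$, for any $\gamma>0$. A differential equation example is in [RS2].

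### New results

Call $0$ *strongly unstable at rate* $\rho>1$ if there are $c,\alpha>0$ such that, for each $\delta>0$, some orbit $x_0,\dots,x_N$ satisfies
$$0<\|x_0\|<\delta,\qquad\|x_N\|\ge\alpha,\qquad\|x_m\|\ge c\rho^{m-n}\|x_n\|\quad(0\le n\le m\le N).$$
This implies exponential instability at rate $\rho$ in the sense of [GTZ].

Call $E\ni0$ *neutral* if $\|My-y\|=o(\|y\|)$ as $y\to0$ in $E$. By (1), the set of **all** fixed points of $T$ is neutral. So are the manifolds in [MRS].

**Proposition 1.** *Under (1), strong instability implies orbital instability with respect to every neutral set.*

**Theorem A.** *The following are equivalent.*

1. *$[1,r]\not\subset|\sigma_{ap}(M)|$.*
2. *The origin is strongly unstable for every $T$ with $T(0)=0$ and $T'(0)=M$.*
3. *The origin is Lyapunov unstable for every continuous $T:X\to X$ with $T(0)=0$ and $T'(0)=M$.*

The spectrum alone does not decide the question. Twice the forward shift on $\ell^2$ satisfies condition 1. Twice the backward shift has the same spectrum and does not.

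**Theorem B.**

1. *Let $X$ be a Hilbert space and suppose $\|M^*x\|\le\|Mx\|$ for all $x$, as holds for normal $M$. If (1) holds with*
$$\int_0^1\omega(s)^2\,\frac{ds}s<\infty,\tag{2}$$
*then $0$ is strongly unstable at every rate $\rho\in(1,r)$.*
2. *There is a self-adjoint $M$ with spectrum $[0,2]$ with the following property. For every modulus violating (2), there is a $C^1$ map $T$ with $\|T'(x)-M\|\le\omega(\|x\|)$ for which $0$ is a Lyapunov stable fixed point.*

For $\omega(s)=|\log s|^{-\gamma}$ the exact condition is thus $\gamma>1/2$, rather than $\gamma>1$. This settles (a) and (b) in the normal case and disproves the conjecture of [GTZ].

**Theorem C.**

1. *If (1) holds and $\sum_n\|M^n\|r^{-n}\omega(r^{-n})<\infty$, in particular if $\omega$ is Hölder, then $0$ is strongly unstable at rate $r$.*
2. *For every non-Hölder modulus $\omega$, there are $M\in\mathcal L(\ell^2)$ with $r>1$ and a $C^1$ map $T$ with $\|T'(x)-M\|\le\omega(\|x\|)$ for which $0$ is a Lyapunov stable fixed point.*

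So for unrestricted linear parts, the answer to (a), (b) and (c) is exactly the Hölder condition. Part 1 is Henry's argument, and I recall conditions of this type from Slyusarchuk's work. It is included for its orbital consequence; the new assertion is part 2.

Section 5 transfers these results to quasilinear equations. For travelling waves, locality removes every condition on the modulus. In a co-moving frame, a wave is a steady state $\bar u$ of
$$u_t=a(u)u_{xx}+f(u,u_x),\qquad x\in\mathbb R,\quad u\in\mathbb R^d.\tag{3}$$
This form includes the systems in [MRS]. Fix $p>4$ and use their phase space
$$\mathcal X=(L^2,H^2)_{1-1/p,p}=B^{2-2/p}_{2,p}\subset BC^1.$$

**Theorem D.** *Let $\bar u\in BC^2$ be a steady state of (3). Let $a$ and $f$ be $C^1$ near the closures of the ranges of $\bar u$ and $(\bar u,\bar u_x)$, respectively, with $a$ positive definite but not necessarily symmetric. Suppose the linearization at $\bar u$ has $L^2$ spectrum in $\{\operatorname{Re}\lambda>0\}$. Put*
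$$\mathcal E=\{y\in H^2:\bar u+y\text{ is a steady state}\}.$$
*Then there are $\varepsilon_0>0$ and solutions $\bar u+v$ with $\|v(0)\|_{H^2}$ arbitrarily small such that $\operatorname{dist}_{\mathcal X}(v(t),\mathcal E)\ge\varepsilon_0$ for some $t$.*

No asymptotic behaviour of $\bar u$ is assumed. Since $H^2\subset\mathcal X$, the $H^2$ distance is also bounded below.

The stabilizing maps in Theorem A are not claimed to be $C^1$. All our counterexamples are abstract maps, and we prove their Lyapunov stability, not asymptotic stability.

## 2. The instability statements

**Lemma 2.** *If $E$ is neutral and $k\ge1$, there is $\beta>0$ such that*
$$\|x\|\le\beta,\quad\|M^kx\|\ge3\|x\|\quad\Longrightarrow\quad\operatorname{dist}(x,E)\ge\frac{\|x\|}{2+\|M^k\|}.$$

*Proof.* Since $M^k-I=(I+\dots+M^{k-1})(M-I)$, we can choose $\beta$ with $\|M^ky\|\le2\|y\|$ for $y\in E$, $\|y\|\le2\beta$. For these $y$,
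$$3\|x\|\le2\|y\|+\|M^k\|\|x-y\|\le2\|x\|+(2+\|M^k\|)\|x-y\|.$$
All other $y\in E$ satisfy $\|x-y\|\ge\|x\|$. ∎

**Proof of Proposition 1.** Choose $k$ with $c\rho^k\ge4$. Decrease $\beta$ so that $\|x\|\le\beta$ implies
$$\|Tx\|\le K\|x\|,\qquad\|T^kx-M^kx\|\le\|x\|,\qquad\|T^jx\|<\alpha\quad(0\le j\le k).$$
Take a strongly unstable orbit with $\delta<\beta/K$, and let $n$ be the first index with $\|x_n\|\ge\beta/K$. Then $\|x_n\|\le\beta$, so $n+k<N$ and $\|M^kx_n\|\ge3\|x_n\|$. Lemma 2 bounds $\operatorname{dist}(x_n,E)$ below independently of $\delta$. ∎

**Proof of Theorem A, 1⇒2.** We adapt the connection between approximate spectrum and expansivity due to Eisenberg and Hedlund; see [Hd]. Since $|\sigma_{ap}(M)|$ is closed, it misses some $\rho\in(1,r)$. Put $A=M/\rho$.

*Claim.* There is $k\ge1$ such that every sequence $y_{-k},\dots,y_k$ with $y_0\ne0$ and $\|y_{n+1}-Ay_n\|\le\|y_n\|/k$ satisfies $\max_n\|y_n\|>\|y_0\|$.

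Otherwise, for every $k$ there is such a sequence with $\|y_n^k\|\le\|y_0^k\|=1$. Extend it by zero for $|n|>k$. The classes of $(y_n^k)_k$ in $\ell^\infty(X_{\mathbb C})/c_0(X_{\mathbb C})$ form a nonzero bounded two-sided orbit of the operator induced by $A$. On the Banach space of all bounded two-sided orbits, $A$ acts as the shift. This is an invertible isometry, so it has an approximate eigenvalue $z$ with $|z|=1$. But $A-z$ is bounded below on $X_{\mathbb C}$, and this bound passes to the space of orbits. This contradiction proves the claim.

Redefine $T=M$ outside a small ball $\{\|x\|<\alpha\}$, so that $\|Tx-Mx\|\le\|x\|/k$ everywhere. Since $A$ has spectral radius greater than one, there are $n_0>k$ and $v\in X$ with
$$\|A^{n_0}v\|>\max_{0\le j\le k}\|A^jv\|.\tag{4}$$
Put $y_n=\rho^{-n}T^n(sv)$. Call $n$ a *record* if $\|y_n\|>\|y_j\|$ for all $j<n$. As $s\downarrow0$, we have $y_n/s\to A^nv$. Hence for small $s$ there is a record in $(k,n_0]$. By the claim, each record $n\ge k$ is followed by another within $k$ steps.

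Thus every interval $[m,m+n_0]$ contains a record $m'$, and
$$\|y_n\|\le\|y_{m'}\|\le K^{n_0}\|y_m\|\qquad(n\le m).$$
Stopping the orbit at its first exit from the ball gives strong instability with $c=K^{-n_0}$. ∎

The implication 2⇒3 is immediate. Section 3 proves 3⇒1.

**Proof of Theorem B.1.** We use a discrete form of logarithmic convexity (compare [AN]). Put $g(x)=\|Mx\|/\|x\|$. We claim that
$$\|y-Mx\|\le\varepsilon\|x\|,\quad\varepsilon<g(x)\quad\Longrightarrow\quad g(y)^2\ge g(x)^2-\varepsilon^2.\tag{5}$$
Indeed, $y\ne0$, and after normalizing $\|x\|=1$,
$$2\|My\|\ge2\|M^*y\|\ge2\langle y,Mx\rangle\ge\|y\|^2+g(x)^2-\varepsilon^2\ge2\|y\|\sqrt{g(x)^2-\varepsilon^2}.$$

Fix $\rho<\rho_1<\rho_2<r$. By (2) and monotonicity, a sufficiently small $\alpha$ satisfies
$$\omega(\alpha)\le\rho_1-\rho,\qquad\sum_{j\ge0}\omega(\alpha\rho^{-j})^2\le\rho_2^2-\rho_1^2.$$
Since $\|M\|\ge r$, there are arbitrarily small $x_0$ with $g(x_0)\ge\rho_2$. Suppose that $\|x_j\|<\alpha$ and $g(x_j)\ge\rho_1$ for $j\le n$. Then $\|x_{j+1}\|\ge\rho\|x_j\|$ for these $j$, so $\|x_j\|\le\alpha\rho^{j-n}$. By (5),
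$$g(x_{n+1})^2\ge\rho_2^2-\sum_{j\le n}\omega(\alpha\rho^{j-n})^2\ge\rho_1^2.$$
By induction, the norm grows by a factor at least $\rho$ at each step until it reaches $\alpha$. ∎

For $z=u-iv\in X_{\mathbb C}$, put $e(\varphi)=u\cos\varphi+v\sin\varphi$. We use the norm $\|z\|=\max_\varphi\|e(\varphi)\|$.

**Lemma 3.** *Let $\lambda=\mu e^{i\theta}\notin\mathbb R$ with $\mu\ge1$. If $\|z\|=1$ and $\|(M-\lambda)z\|\le\eta\le|\sin\theta|/2$, then for all $\varphi$,*
$$\|Me(\varphi)-\mu e(\varphi+\theta)\|\le\eta,\qquad\|e(\varphi)\|\ge\frac{|\sin\theta|}{2K}.$$

*Proof.* The first vector is $\operatorname{Re}(e^{i\varphi}(M-\lambda)z)$. For the second bound, maximize over $s$ in
$$\sin\theta\;e(\varphi+s)=\sin(\theta-s)\,e(\varphi)+\sin s\;e(\varphi+\theta).$$
This gives $|\sin\theta|\le\|e(\varphi)\|+\|e(\varphi+\theta)\|\le K\|e(\varphi)\|+\eta$. ∎

**Proof of Theorem C.1.** There is an approximate eigenvalue of modulus $r$. Using Lemma 3 if it is nonreal, we find $c_0\in(0,1]$ such that, for every $N$, some $v\in X$ satisfies
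$$c_0r^n\le\|M^nv\|\le r^n\qquad(0\le n\le N).$$
By dominated convergence, choose a small $\alpha$ with $\sum_i\|M^i\|r^{-i}\omega(2\alpha r^{-i})\le c_0/4$. Put $x_0=\alpha r^{-N}v$. If $\|x_j\|\le2\alpha r^{j-N}$ for $j<n\le N$, variation of constants gives
$$\|x_n-M^nx_0\|\le2\alpha r^{n-N}\sum_{i<n}\|M^i\|r^{-i}\omega(2\alpha r^{-i})\le\tfrac12c_0\alpha r^{n-N}.$$
By induction, $\frac12c_0\alpha r^{n-N}\le\|x_n\|\le2\alpha r^{n-N}$ for all $n\le N$. ∎

## 3. Stabilization of every operator without a gap

Assume $[1,r]\subset|\sigma_{ap}(M)|$. In this section $C$ denotes constants depending only on $\|M\|$.

**Proposition 4.** *For every $\varepsilon\in(0,1)$ there is a continuous $S:X\to X$ with $\|Sx-Mx\|\le C\varepsilon\|x\|$ such that the orbits starting in some ball about $0$ are uniformly bounded.*

**Proof of Theorem A, 3⇒1, given Proposition 4.** We place barriers on disjoint annuli, as in [RS1]. Choose continuous maps $S_k$ with $\|S_kx-Mx\|\le\|x\|/k$, and $0<a_k<b_k$, such that $S_k$-orbits starting in $\{\|x\|\le a_k\}$ stay in $\{\|x\|<b_k\}$. By rescaling, we may assume $4Kb_{k+1}<a_k$. Choose continuous $[0,1]$-valued functions $\psi_k$, equal to $1$ on $[a_k/K,b_k]$ and supported in $[a_k/(2K),2b_k]$. Set
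$$T(x)=Mx+\sum_k\psi_k(\|x\|)(S_kx-Mx).$$
Then $T$ is continuous, $T'(0)=M$, and $\|Tx\|\le K\|x\|$.

Suppose an orbit passes from norm less than $a_k/K$ to norm at least $b_k$. Consider its last point of norm less than $a_k/K$ before it first reaches $b_k$. The next point has norm less than $a_k$, and from there the orbit follows $S_k$. This is impossible. So $0$ is stable and condition 3 fails. ∎

To prove Proposition 4, we first drive all orbits into one subspace of fast growth. We then steer them through approximate eigenvectors of decreasing modulus until growth stops.

### 3.1. Tools

We use these standard facts.

* **Mazur's lemma.** For every finite-dimensional $G\subset X$, there is a closed finite-codimensional subspace, denoted $G^\perp$, with $\|g\|+\|y\|\le5\|g+y\|$ for $g\in G$, $y\in G^\perp$. (Intersect the kernels of finitely many unit functionals that norm $G$ within a factor of two.)
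* **Bartle–Graves theorem** [Mi, Proposition 7.2]. A Banach quotient map has a continuous homogeneous right inverse $\sigma$ with $\|\sigma(y)\|\le2\|y\|$.
* **Dugundji's theorems** [Du]. A continuous map from a closed subset of a metric space into a normed space extends continuously. The unit sphere of an infinite-dimensional normed space is a retract of its closed unit ball.
* **Punctured neighbourhood theorem** [Ka, §IV.5]. On a connected open set where $M-z$ has closed range and finite-dimensional kernel, $\dim\ker(M-z)$ is constant outside a discrete subset, on which it is larger.

Let $\Sigma$ be the compact set of $\lambda$ for which $M-\lambda$ fails to have closed range and finite-dimensional kernel. Equivalently, $M-\lambda$ is bounded below on no closed finite-codimensional subspace.

**Lemma 5.** *Every $\mu\in[1,r]\setminus|\Sigma|$ is an eigenvalue of $M$. Moreover, $r\in|\Sigma|$; in particular $\dim X=\infty$.*

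*Proof.* If $\mu\in[1,r]\setminus|\Sigma|$, an open annulus about $|z|=\mu$ misses $\Sigma$. By assumption it contains uncountably many approximate eigenvalues. These are eigenvalues, because the ranges are closed. By the punctured neighbourhood theorem, every point of the annulus is an eigenvalue. This is impossible for $\mu=r$. ∎

**Lemma 6.** *Let $\lambda=\mu e^{i\theta}\in\Sigma$ with $\mu\ge1$, let $Y$ be closed and finite-codimensional, and let $\eta>0$. There are independent $u,v\in Y$ such that $e(\varphi)=u\cos\varphi+v\sin\varphi$ satisfies*
$$\|Me(\varphi)-\mu e(\varphi+\theta)\|\le\eta\|e(\varphi)\|\quad\text{for all }\varphi.$$

*Proof.* For nonreal $\lambda$, apply Lemma 3 to a sufficiently good approximate eigenvector in $Y_{\mathbb C}$. For real $\lambda$, take sufficiently good unit approximate eigenvectors $u\in Y$ and $v\in Y\cap(\mathbb Ru)^\perp$. ∎

### 3.2. Capturing all orbits

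Put $R=(1+\varepsilon)r$.

**Lemma 7.** *Let $Y$ be closed and finite-codimensional. There are a nonzero closed subspace $F\subset Y$, an equivalent norm $|\cdot|$ on $F$, and $\Lambda\in\mathcal L(F)$ with $|\Lambda f|=R|f|$, together with a continuous $S_0:X\to X$ and an integer $n_0$, such that*
$$\|S_0x-Mx\|\le C\varepsilon\|x\|,\qquad S_0|_F=\Lambda,\qquad S_0^{n_0}(X)\subset F.$$

*Proof. Step 1: an invariant subspace.* Fix $re^{i\theta}\in\Sigma$ and a small $\eta>0$. We construct planes $G_i$ and projections $P_i$ onto them inductively. Lemma 6 gives
$$G_i\subset Y\cap(G_1+\dots+G_{i-1})^\perp\cap\bigcap_{j<i}\ker P_j$$
on which the linear map $\Lambda_i:e(\varphi)\mapsto re(\varphi+\theta)$ differs from $M$ by at most $2^{-i}\eta$ in norm. The projection of $G_1\oplus\dots\oplus G_i$ onto $G_i$ has norm at most $5$. Using an Auerbach basis of $G_i$ and Hahn–Banach, extend it to a projection $P_i$ on $X$ with $\|P_i\|\le10$.

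Set $M_1=M+\sum_i(\Lambda_i-M)P_i$. Then $M_1=\Lambda_i$ on $G_i$. For small $\eta$ we have $\|M_1-M\|\le\varepsilon$, and $M_1$ has spectral radius less than $R$ by upper semicontinuity. Hence
$$\sum_nR^{-n}\|M_1^n\|<\infty.\tag{6}$$

Let $F$ be the closed span of the $G_i$, and put $V=r^{-1}M_1|_F$. If $\sin\theta=0$, then $V=\pm I$. Otherwise $V^2-2\cos\theta\,V+I=0$, and this polynomial has distinct roots of modulus one. In both cases $V$ is invertible and $(V^n)_{n\in\mathbb Z}$ is bounded. Define
$$|f|=\sup_{n\in\mathbb Z}\|V^nf\|,\qquad\Lambda=RV.$$

*Step 2: making $F$ dominant.* Let $\pi:X\to X/F$ be the quotient map, $\sigma$ a Bartle–Graves right inverse, and $\bar M$ the operator induced by $M_1$ on $X/F$. Put
$$P(x)=x-\sigma(\pi x)\in F,\qquad S_1x=M_1x+\varepsilon M_1P(x).$$
Then $\|S_1x-Mx\|\le C\varepsilon\|x\|$ and $\pi S_1=\bar M\pi$. Moreover,
$$P(S_1x)=\Lambda P(x)+d(\pi x),\qquad\text{where }d(y)=M_1\sigma(y)-\sigma(\bar My)\in F.$$
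By (6), the formula
$$h(x)=P(x)+\sum_{n\ge0}\Lambda^{-n-1}d(\bar M^n\pi x)$$
defines a continuous homogeneous map $h:X\to F$. It satisfies $h\circ S_1=\Lambda h$ and $h(x+f)=h(x)+f$ for $f\in F$. For some $C'$, which may depend on all previous choices,
$$\|x-h(x)\|\le C'\|\pi x\|,\qquad|h(x)|\le C'\|x\|.$$

*Step 3: pushing orbits away from $\{h=0\}$.* Since $\dim F=\infty$, Dugundji's retraction gives a continuous $\nu:F\to\{|f|=1\}$ with $\nu(f)=f/|f|$ for $|f|\ge1/2$. Thus $|f+\nu(f)|\ge\max\{|f|,1/2\}$ for every $f$. Define
$$S_2x=S_1x+s\,\nu\big(\Lambda h(x)/s\big),\qquad s=\varepsilon\|\pi x\|,$$
where the added term is zero if $s=0$. This map is continuous, $\|S_2x-S_1x\|\le\varepsilon\|x\|$, and
$$\pi S_2=\bar M\pi,\qquad|h(S_2x)|\ge\max\{R|h(x)|,\ \varepsilon\|\pi x\|/2\}.\tag{7}$$

*Step 4: collapsing a cone onto $F$.* Put
$$Qx=(1-\psi)x+\psi h(x),\qquad\psi=\min\Big\{1,\frac{\varepsilon\|x\|}{\|x-h(x)\|}\Big\},$$
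with $\psi=1$ on $F$. Then $Q$ is continuous, $\|Qx-x\|\le\varepsilon\|x\|$, $h\circ Q=h$, and $\pi Qx=(1-\psi)\pi x$. Set $S_0=S_2\circ Q$. It has the first two required properties.

Let $x_n=S_0^nx_0$ and $y=\pi Qx_0$. For $n\ge1$, (7) shows that $\pi x_n$ is a multiple of $\bar M^ny$ by a factor in $[0,1]$, and that $|h(x_n)|\ge R^{n-1}\varepsilon\|y\|/2$. Therefore
$$\|x_n-h(x_n)\|\le2(C')^2\varepsilon^{-1}R^{1-n}\|M_1^n\|\,\|x_n\|.$$
By (6), the right side is at most $\varepsilon\|x_n\|$ for some $n$ independent of $x_0$. Then $Qx_n\in F$, so $x_{n+1}\in F$. ∎

### 3.3. Proof of Proposition 4

*Step 1: choosing the modes.* Choose $r=\mu_1>\dots>\mu_m=1$ with successive differences at most $\varepsilon$, and put $\mu_0=R$. We choose nowhere vanishing continuous periodic curves $e_j:\mathbb R\to X$ for $1\le j\le m$.

First treat the indices with $\mu_j\notin|\Sigma|$. By Lemma 5, we can let $e_j$ be a constant unit eigenvector for $\mu_j$. Choose signs successively so that $\|e_j+e_{j+1}\|\ge1$ whenever both indices are of this kind. If $u,v$ are unit vectors with $\|u+v\|\ge1$ and $a\ge b\ge0$, then
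$$\|au+bv\|\ge\max\{a-b,b\}\ge(a+b)/3.$$

Next treat the remaining indices one at a time. Choose $\mu_je^{i\theta_j}\in\Sigma$. Apply Lemma 6 with $\eta=\varepsilon$ and $Y=G^\perp$, where $G$ is the span of all curves already chosen. Put $e_j(\tau)=e(\theta_j\tau)$.

Finally, let $G$ be the span of all $m$ curves, and choose a plane $B$ with $B\cap G=\{0\}$. Apply Lemma 7 with $Y=(G\oplus B)^\perp$.

For $f\in F\setminus\{0\}$, write
$$\tau=\log_R|f|,\qquad e_0=f/|f|,\qquad e_j=e_j(\tau).$$
A superscript $+$ denotes evaluation at $\Lambda f$, so $\tau^+=\tau+1$. For $0\le j\le m$ and some finite $D$, our choices give
$$\|Me_j-\mu_je_j^+\|\le C\varepsilon\|e_j\|,\qquad\|e_j^+\|\le C\|e_j\|,\qquad D^{-1}\le\|e_j\|\le D.\tag{8}$$
The second inequality follows from the first, since $\mu_j\ge1$. For $0\le j<m$ we also have
$$\|ae_j+be_{j+1}\|\ge\tfrac15\big(a\|e_j\|+b\|e_{j+1}\|\big)\qquad(a,b\ge0).\tag{9}$$

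*Step 2: bounded approximate orbits.* Take $\ell\ge D^2/\varepsilon$. Let $\phi_0,\dots,\phi_m$ be the piecewise linear partition of unity with $\phi_j(i\ell)=\delta_{ij}$ for $0\le i\le m$, constant on each half-line outside $[0,m\ell]$.

Define a continuous function $A>0$ with $A(0)=1$ by giving $\log A$ the following slopes:

* $\log R$ on $(-\infty,\ell]$;
* $\log\mu_j$ on $[j\ell,(j+1)\ell]$, for $1\le j<m$;
* zero on $[m\ell,\infty)$.

Choose a continuous $b:\mathbb R\to B$ that vanishes outside $(0,m\ell)$, is injective and nonzero on $(0,m\ell)$, and satisfies $\|b\|\le\varepsilon/(10RD)$. A small circle through $0$ will do. Define $p(0)=0$ and
$$p(f)=A(\tau)\sum_{j=0}^m\phi_j(\tau)e_j+b(\tau).$$
The map $p:F\to X$ is bounded and continuous, and $p(f)=f$ for $|f|\le1$. We claim that
$$\|p(\Lambda f)-Mp(f)\|\le C\varepsilon\|p(f)\|.\tag{10}$$

For $\tau\le-1$ this follows from Lemma 7. For $\tau\ge-1$ we have $A\ge1/R$, and (9) gives
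$$\|p(f)\|\ge\frac A{10}\sum_j\phi_j\|e_j\|\ge\frac A{10D}\ge\frac1{10RD}.\tag{11}$$
Write
$$p^+-Mp=A^+\sum_j(\phi_j^+-\phi_j)e_j^++A\sum_j\phi_j\Big(\frac{A^+}Ae_j^+-Me_j\Big)+(b^+-Mb).$$
The first term has norm at most $2RAD/\ell\le2R\varepsilon A/D$. If $\phi_j\ne0$, then $|A^+/A-\mu_j|\le C\varepsilon$. So by (8) the second term has norm at most $C\varepsilon A\sum_j\phi_j\|e_j\|$. The third has norm at most $K\varepsilon/(10RD)$. Now (11) proves (10).

*Step 3: turning them into orbits.* Put $Z=p(F)$ and define $S(p(f))=p(\Lambda f)$.

To see that this is well defined, use the direct sum $F\oplus G\oplus B$.

* If the $B$-component of $p(f)$ is nonzero, it determines $\tau\in(0,m\ell)$. For $\tau<\ell$, the $F$-component then determines $f$. For $\tau\ge\ell$, the value $p(\Lambda f)$ depends only on $\tau$.
* If the $B$-component is zero, then either $p(f)=f\in F$, or $\tau\ge m\ell$ and $p(f)=A(m\ell)e_m(\tau)\in G\setminus\{0\}$. In the latter case, $e_m(\tau)$ determines $e_m(\tau+1)$.

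Next we show that $Z$ is closed and $S$ is continuous on it. Suppose $p(f_n)$ converges. For $\tau\ge m\ell$, the map $p$ is a periodic function of $\tau$ alone. So we may take the $f_n$ bounded and, along a subsequence, assume $|f_n|\to s$.

If $s=0$, put $f=0$. If $0<s<R^\ell$, convergence of the $F$-components shows that $f_n$ converges to some $f$. If $s\ge R^\ell$, then $\phi_0(\tau_n)\to0$, and we take any $f$ with $|f|=s$. In each case,
$$\big(p(f_n),p(\Lambda f_n)\big)\to\big(p(f),p(\Lambda f)\big).$$
This proves both assertions.

Fix $0<\delta<1/(10RD)$. By (11), $S=\Lambda=S_0$ on $Z\cap\{\|x\|\le\delta\}$. We can therefore extend $S$ continuously by $S_0$ on this closed ball. Extend $S-M$ to $X$ by Dugundji's theorem, and truncate its values radially so that $\|Sx-Mx\|\le C\varepsilon\|x\|$. By (10) and Lemma 7, the truncation changes nothing on $Z$ or on the ball.

Every orbit starting sufficiently near $0$ follows $S_0$ for $n_0$ steps and arrives in $\{f\in F:|f|\le1\}\subset Z$. The set $Z$ is bounded and invariant. This proves Proposition 4 and completes Theorem A. ∎

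## 4. Sharpness of the moduli

### 4.1. Proof of Theorem B.2

We start from the moving multiplier of [GTZ, Example 1.3], which is only Gâteaux differentiable. We replace its translations by slowly performed reflections, in the spirit of Berg's gradual exchange technique [Be].

Let $X=L^2(\mathbb R;\mathbb C)$, regarded as a real Hilbert space. Fix an even smooth $\chi$, supported in $[-3,3]$, with $0\le\chi\le2=\chi(0)$ and $|\chi'|\le1$. Let $M_\theta$ be multiplication by $\chi(\cdot-\theta)$, and put $M=M_0$. Then $\theta\mapsto M_\theta$ is smooth and $1$-Lipschitz in operator norm.

*Step 1: scales.* Put $w(t)=\kappa\min\{1,\omega(e^{t-1})\}$, where $\kappa\le1/2$ is a small absolute constant. Since (2) fails, $\int_{-\infty}^0w^2=\infty$.

Starting from $t_0=0$, let $\ell_j$ be the least $\ell>0$ with $\ell\,w(t_j-\ell)=1$. It exists, since otherwise $w(t_j-\ell)<1/\ell$ for all $\ell$ and the integral would converge. Put
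$$t_{j+1}=t_j-\ell_j,\qquad\varepsilon_j=1/\ell_j=w(t_{j+1}).$$
Then $t_j\to-\infty$, and for $j\ge1$,
$$\int_{t_{j+1}}^{t_j}w^2\le\int_0^\infty\min\{w(t_j),1/\ell\}^2\,d\ell=2\varepsilon_{j-1}.$$
Consequently $\theta_j:=-\sum_{i<j}\varepsilon_i\to-\infty$.

*Step 2: a slow unitary path.* Let $R_j$ be the operator of reflection about $a_j=(\theta_j+\theta_{j+1})/2$. It commutes with $M_{a_j}$, and $R_jM_{\theta_{j+1}}R_j=M_{\theta_j}$. Hence $W_j=R_0\cdots R_{j-1}$ satisfies $W_jM_{\theta_j}W_j^{-1}=M$. The unitary path
$$V_j(s)=\exp\big(i\pi s(I-R_j)/2\big),\qquad0\le s\le1,$$
joins $I$ to $R_j$ and commutes with $M_{a_j}$.

Fix a smooth $\beta:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, with $0\le\beta'\le2$. For $t\in[t_{j+1},t_j]$, set
$$s=\beta(\varepsilon_j(t_j-t)),\qquad\theta(t)=\theta_j-\varepsilon_js,\qquad U(t)=W_jV_j(s).$$
For $t\ge0$, set $\theta(t)=0$ and $U(t)=I$. Both functions are smooth, and $\theta(t)\to-\infty$ as $t\to-\infty$. Since $\varepsilon_j\le w(t)$ on $[t_{j+1},t_j]$,
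$$0\le\theta'\le2w^2\le1,\qquad\|U'\|\le2\pi w,\qquad\|UM_\theta U^{-1}-M\|\le w.\tag{12}$$
For the last bound, replace $M_{\theta(t)}$ by $M_{a_j}$, commute it through $V_j$, and then replace it by $M_{\theta_j}$. Each replacement costs at most $\varepsilon_j/2$.

*Step 3: the map.* Fix a smooth $\psi:[0,4]\to[-1,1]$ with $\psi(q)=\frac12\log q$ for $q\ge1$. For $x\ne0$, put
$$t=\log\|x\|,\qquad\tilde x=U(t)^{-1}x,\qquad g(x)=\frac{\|M_{\theta(t)}\tilde x\|}{\|x\|},\qquad t^*=t+\psi(g(x)^2).$$
Define $T(0)=0$ and $T(x)=J(t,t^*)x$, where
$$J(t,t^*)=U(t^*)M_{\theta(t)}U(t)^{-1}.$$
For $|t^*-t|\le1$, (12) bounds $J-M$ and both partial derivatives of $J$ by an absolute multiple of $w(t+1)\le\kappa\omega(\|x\|)$. The functions $t$ and $t^*$ are smooth in $x\ne0$, with gradients bounded by an absolute multiple of $1/\|x\|$. So for small $\kappa$, the map $T$ satisfies (1) and $\|T'(x)-M\|\le\omega(\|x\|)$. In particular $T$ is $C^1$, also at $0$.

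*Step 4: stability.* We have $\|Tx\|=g(x)\|x\|$. If $g(x)\ge1$, then $t^*=\log\|Tx\|$, and therefore
$$\widetilde{Tx}=M_{\theta(t)}\tilde x.\tag{13}$$
In that case, the inequality $\|M_\theta\tilde x\|^2\le\|M_\theta^2\tilde x\|\|\tilde x\|$ and (12) give
$$g(Tx)\ge g(x)-\big(\theta(t^*)-\theta(t)\big)\ge g(x)-\log g(x)\ge1.$$

Along an orbit, the norm thus decreases until the first index $n_0$, if any, with $g(x_{n_0})\ge1$. From then on $g(x_n)\ge1$. By (13), for $n>n_0$ the function $\tilde x_n$ is supported within distance $3$ of $\theta(\log\|x_{n_0}\|)$. Since $g(x_n)\ne0$, its support also comes within distance $3$ of $\theta(\log\|x_n\|)$. It follows that, whenever $x_n\ne0$,
$$\theta(\log\|x_n\|)\le\theta(\log\|x_0\|)+6.$$
Given $\varepsilon>0$, choose $\delta$ with $\theta(\log\delta)+6<\theta(\log\varepsilon)$. Then $\|x_0\|<\delta$ implies $\|x_n\|<\varepsilon$ for all $n$. ∎

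### 4.2. Proof of Theorem C.2

We use a sparse version of the Kakutani shift in [RS1]. Since $\omega$ is monotone and not Hölder,
$$\liminf_{n\to\infty}\frac1n\log_2\frac1{\omega(2^{-4n})}=0.$$
Choose integers $n_k\ge2$ with $n_{k+1}>4n_k$ such that $\varepsilon_k=\omega(2^{-4n_k})/5<1$ and
$$\sum_kn_k^{-1}\log_2(1/\varepsilon_k)\le\tfrac12.$$
On the standard basis $(e_i)_{i\ge1}$ of $\ell^2$, define
$$Me_i=2\Big(\prod_{k:\,n_k\mid i}\varepsilon_k\Big)e_{i+1}.$$
Then $\|M^Ne_1\|=2^N\prod_k\varepsilon_k^{\lfloor N/n_k\rfloor}\ge2^{N/2}$, so $r\ge\sqrt2$. Let $P_k$ project onto the coordinates divisible by $n_k$. Then $\|MP_k\|\le2\varepsilon_k$ and $(M-MP_k)^{n_k}=0$.

Choose smooth $[0,1]$-valued functions $\psi_k$, supported in $[-4n_k,-n_k]$ and equal to $1$ on $[-3n_k,-2n_k]$, with $|\psi_k'|\le1$. Their supports are disjoint. Set $T(0)=0$ and
$$T(x)=Mx-\sum_k\psi_k(\log_2\|x\|)MP_kx.$$
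Where the $k$-th term is active,
$$\|T'(x)-M\|\le2\varepsilon_k(1+1/\log2)\le\omega(\|x\|).$$
Thus $T$ is $C^1$ with the required bound. Also $\|Tx\|\le2\|x\|$.

Suppose $\|x_0\|<2^{-3n_k}$, and let $N$ be the first index with $\|x_N\|>2^{-2n_k}$. Then $N>n_k$, and the preceding $n_k$ points have norms in $[2^{-3n_k},2^{-2n_k}]$. Hence $x_N=(M-MP_k)^{n_k}x_{N-n_k}=0$, a contradiction. As $k$ is arbitrary, $0$ is stable. ∎

## 5. Quasilinear equations and travelling waves

We use the setting of [MRS, Theorem 3.1]. Let $X_1\subset X_0$ be densely and continuously embedded Hilbert spaces, let $1<p<\infty$, and let $\mathcal V$ be open in $\mathcal X=(X_0,X_1)_{1-1/p,p}$. Assume that $\mathcal A:\mathcal V\to\mathcal L(X_1,X_0)$ and $\mathcal F:\mathcal V\to X_0$ are Lipschitz on bounded sets. Assume also that each $\mathcal A(u)$, with domain $X_1$, generates an analytic semigroup. That theorem states that
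$$u_t=\mathcal A(u)u+\mathcal F(u)$$
is locally well posed in $\mathcal V$, with solutions in $W^{1,p}(X_0)\cap L^p(X_1)\cap C(\mathcal X)$.

**Corollary 8.** *Let $u_*\in\mathcal V\cap X_1$ be an equilibrium. Suppose that, for some $B\in\mathcal L(\mathcal X,X_0)$, some modulus $\omega$ and all small $v$,*
$$\|\mathcal A(u_*+v)u_*+\mathcal F(u_*+v)-Bv\|_{X_0}\le\omega(\|v\|_{\mathcal X})\|v\|_{\mathcal X}.$$
*Suppose $L=\mathcal A(u_*)+B$ has spectrum in $\{\operatorname{Re}\lambda>0\}$. If $M=e^L|_{\mathcal X}$ and $\omega$ satisfy the hypothesis of A.1, B.1 or C.1, then $u_*$ is orbitally unstable in $\mathcal X$ with respect to the set of all equilibria.*

*Proof.* The perturbation $v=u-u_*$ solves $v_t=Lv+N(v)$, where
$$\|N(v)\|_{X_0}\le\omega_1(\|v\|_{\mathcal X})\|v\|_{X_1},\qquad\omega_1(s)=C(s+\omega(s)).$$
As a lower order perturbation of $\mathcal A(u_*)$, the operator $L$ generates an analytic semigroup [Lu, Proposition 2.4.1]. Since $X_0$ is a Hilbert space, $L$ has maximal $L^p$ regularity [dS]. Put
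$$\|v\|_t=\|v\|_{W^{1,p}(0,t;X_0)}+\|v\|_{L^p(0,t;X_1)}+\sup_{[0,t]}\|v\|_{\mathcal X}.$$
For each fixed $\tau$ and all $0<t\le\tau$, maximal regularity gives
$$\|v\|_t\le C_\tau\big(\|v(0)\|_{\mathcal X}+\|v_t-Lv\|_{L^p(0,t;X_0)}\big).\tag{14}$$
For small initial data, continuity in $t$ yields $\|v\|_t\le2C_\tau\|v(0)\|_{\mathcal X}$. Thus the solution exists on $[0,\tau]$.

Applying (14) to $v-e^{tL}v(0)$ shows that the time-$\tau$ map satisfies (1), with linear part $e^{\tau L}$ and modulus $C\omega_1(Cs)$. This change of modulus preserves the hypotheses of B.1 and C.1.

Because $e^L$ maps $X_0$ boundedly into $\mathcal X$, its nonzero spectra on these two spaces coincide. They equal $e^{\sigma(L)}$ by the spectral mapping theorem [Lu, Corollary 2.3.7], so $r>1$. Equilibria are fixed points of the time-one map, and Proposition 1 applies. ∎

In the maximal Hölder regularity setting of [MRS], which includes $BUC^2$, the time-one map satisfies (1) with a Hölder modulus under their hypotheses; see the proof of their Theorem 5.5. Theorem C.1 and Proposition 1 therefore give instability relative to all equilibria there as well.

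**Proof of Theorem D.** Take $X_0=L^2$, $X_1=H^2$, and $\mathcal V=\{v\in\mathcal X:\|v\|_{BC^1}<\varepsilon_1\}$ with $\varepsilon_1$ small. Put
$$\mathcal A(v)=a(\bar u+v)\partial_x^2,\qquad\mathcal F(v)=a(\bar u+v)\bar u_{xx}+f(\bar u+v,\bar u_x+v_x).$$
These maps are Lipschitz. Each $\mathcal A(v)$ generates an analytic semigroup with domain $H^2$, being a first order perturbation of a strongly elliptic divergence form operator with $BC^1$ coefficients.

Write $|v|_1=|v|+|v_x|$. Uniform continuity of $a'$ and $f'$ on compact sets gives a modulus $\omega$ such that, pointwise,
$$|N(v)|\le C|v||v_{xx}|+\omega(|v|_1)|v|_1.\tag{15}$$
So the estimates in the proof of Corollary 8 apply. In particular, $\mathcal E$ is neutral for every $e^{tL}$.

*Case 1: $L-\lambda:H^2\to L^2$ has closed range and finite-dimensional kernel whenever $\operatorname{Re}\lambda>0$.* The operator is invertible for large real $\lambda$. By constancy of the index and the analytic Fredholm theorem, the spectrum in the right half-plane is discrete. Hence $|\sigma(e^L)|\cap(1,r]$ is countable and A.1 holds. Condition (4) is open and $H^2$ is dense in $\mathcal X$. We may therefore take the initial data to be small multiples of one vector in $H^2$. Proposition 1 finishes this case.

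*Case 2: this fails for some $\lambda$ with $\operatorname{Re}\lambda>0$.* Then there is an $H^2$-orthonormal sequence $\phi_j$ with $(L-\lambda)\phi_j\to0$ in $L^2$. By Rellich's theorem $\phi_j\to0$ in $H^1_{loc}$, and by ellipticity also in $H^2_{loc}$. After passing to a subsequence, cutting off and normalizing, we may assume that the $\phi_j$ have compact supports at mutual distance at least $2$.

We spread the perturbation over many of these supports by setting $\psi_k=k^{-1/2}\sum_{j=k+1}^{2k}\phi_j$. Then
$$\|\psi_k\|_{H^2}=1,\qquad\|(L-\lambda)\psi_k\|_{L^2}\to0,\qquad\sup_n\|\psi_k\|_{H^2(n,n+1)}\le k^{-1/2}.\tag{16}$$
The elliptic estimate bounds $\|\psi_k\|_{L^2}$ below for large $k$. Multiplying by $i$ where necessary, we obtain constants with $0<c_1\le\|\operatorname{Re}\psi_k\|_{\mathcal X}\le c_2$.

Choose $t_1>0$ such that $e^{\lambda t_1}$ is real and at least $4$. By (14), $e^{t_1L}\psi_k-e^{\lambda t_1}\psi_k\to0$ in $\mathcal X$. Lemma 2, applied to $e^{t_1L}$ with exponent one, gives $\alpha,\varepsilon_0>0$ such that
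$$\operatorname{dist}_{\mathcal X}(\alpha\operatorname{Re}\psi_k,\mathcal E)\ge2\varepsilon_0\quad\text{for large }k.\tag{17}$$

Given $\delta>0$, fix $\tau>0$ with $\alpha e^{-\tau\operatorname{Re}\lambda}<\delta$. Put
$$v_k(t)=\alpha\operatorname{Re}\big(e^{\lambda(t-\tau)}\psi_k\big),\qquad0\le t\le\tau.$$
Then $\|v_k(0)\|_{H^2}<\delta$. Uniformly on $[0,\tau]$, (16) shows that $v_k$ is bounded in $H^2$, that $v_k\to0$ in $BC^1$, and that $\partial_tv_k-Lv_k\to0$ in $L^2$.

For large $k$, write the solution with initial value $v_k(0)$ as $v_k+w$. Summing over unit intervals and using (16) gives
$$\big\||w|\,|\partial_x^2v_k|\big\|_{L^2}\le Ck^{-1/2}\|w\|_{H^1}.$$
Also $(s+s')\,\omega(s+s')\le2s\,\omega(2s)+2s'\omega(2s')$. Thus (15) yields
$$\|w_t-Lw\|_{L^2}\le o(1)+\big(o(1)+\omega_2(\|w\|_{\mathcal X})\big)\|w\|_{H^2}.$$
Here $\omega_2$ is a modulus independent of $k$, and the terms $o(1)$ tend to zero as $k\to\infty$, uniformly in $t$. Since $w(0)=0$, (14) gives positive numbers $\eta_k\to0$ with
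$$\|w\|_t\le\eta_k+\big(\eta_k+C_\tau\omega_2(\|w\|_t)\big)\|w\|_t.$$
For large $k$ this excludes $\|w\|_t=2\eta_k$. By continuity, $\|w\|_t<2\eta_k$ for all $t\le\tau$ in the existence interval. The solution therefore stays bounded and away from $\partial\mathcal V$, so it exists on $[0,\tau]$.

Finally, $v_k(\tau)=\alpha\operatorname{Re}\psi_k$. For large $k$, (17) shows that the solution at time $\tau$ has distance at least $\varepsilon_0$ from $\mathcal E$. ∎
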